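\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vsg}{v^{(\mathrm{sg})}}
\newcommand{\cM}{\mathcal M}

\title{Exact conditions for the validity of trace formulae\\ for Schr\"odinger problems with a critical boundary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For potentials $-1/(4x^2)+v_{-1}/x+u(x)$ with analytic $u$, Rutkevich and Diehl expressed $u(0)$ through norming constants and scattering amplitudes. We determine when these trace formulae converge if $u$ is merely locally integrable. On a finite interval they do so if and only if the Fourier cosine series of $u$ converges at the boundary. On the half-line this condition is necessary for every potential. If $u$ is the sum of a slowly varying part, which may grow like $o(x^2)$, and a part that is bounded in the mean, the condition becomes necessary and sufficient when joined with the decay of one explicit oscillatory integral. Examples show that the growth rate is optimal and that the second condition cannot be omitted.
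\end{abstract}

\section{Introduction}

Trace formulae give the value of a potential at a point as a regularised sum over spectral data. The first was found by Gel'fand and Levitan \cite{GL}. The versions of Newton and Faddeev for the radial Schr\"odinger equation are described in \cite{CS}. They do not cover the potentials
\begin{equation}\label{eq:v}
v(x)=\vsg(x)+u(x),\qquad \vsg(x)=-\frac1{4x^2}+\frac{v_{-1}}x,
\end{equation}
which arise in the many-component limit of the $O(n)$ model with a surface \cite{RD1}. For these, Rutkevich and Diehl \cite{RD} obtained one trace formula on a finite interval and one on the half-line. Let $\rho$ be the spectral function belonging to the solution that behaves like $\sqrt x$ at the origin, with $\rho(-\infty)=0$. For two decaying potentials $v,\tilde v$ with the same singular part, their half-line formula amounts to
\begin{equation}\label{eq:RD}
u(0)-\tilde u(0)=2\lim_{K\to\infty}\big[\tilde\rho(K^2)-\rho(K^2)\big].
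\end{equation}
Their derivation takes $u$ analytic and expands a transformation kernel in a series. The potential on the finite interval is symmetric, and the half-line is reached by letting the interval grow.

Our purpose is to find out exactly when these formulae hold. Two functions will be compared,
\begin{align}
T(K)&=K^2-\pi v_{-1}K+\tfrac72\zeta(3)\,v_{-1}^2-2\rho(K^2),\label{eq:T}\\
D_u(K)&=\frac2\pi\int_0^b u(x)\,\frac{\sin 2Kx}{x}\,dx .\label{eq:D}
\end{align}
The statement $T(K)\to u(0)$ is a form of \eqref{eq:RD} that needs no reference potential. The function $D_u$ is Dirichlet's integral. The choice of $b>0$ affects it only by $o(1)$, and $D_u(K)\to a$ means that the Fourier cosine series of $u$ converges to $a$ at $x=0$ \cite[Ch.~II]{Zy}.

We show that convergence of Dirichlet's integral is necessary and sufficient for the finite-interval formula. No symmetry is needed, and the perturbation need only be integrable. On the half-line, $T\to a$ implies $D_u\to a$ whatever the potential does at infinity. The converse fails, because distant parts of a non-decaying potential reflect waves back to the boundary. Our main result, Theorem~\ref{th:half}, measures this effect exactly: $T\to a$ if and only if $D_u\to a$ and the integral \eqref{eq:E} below tends to zero. It applies to all bounded potentials, all $L^p$ potentials, all monotone potentials of size $o(x^2)$, and all sums of these.

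Let us place this among earlier results. For singularities that include \eqref{eq:v}, Kostenko, Sakhnovich and Teschl \cite{KST} proved estimates for the regular solution, which we use. Kostenko and Teschl \cite{KT} found the leading term $\rho(K^2)\sim K^2/2$. The trace formula concerns the term two orders below it. Since $\rho/2\pi$ is the spectral function at the origin of a radial Schr\"odinger operator in the plane, it also lies below the remainder in the pointwise Weyl laws for singular potentials \cite{HZ}.

More is known for regular endpoints. The asymptotics of the spectral function for arbitrary potentials go back to Levitan and Marchenko \cite{Le,Ma}. Abel-summed trace formulae for general potentials, in terms of a spectral shift function, are due to Gesztesy, Holden, Simon and Zhao \cite{GHSZ}; see also Rybkin \cite{Ry}. Nazarov, Stolyarov and Zatitskiy \cite{NSZ} used equiconvergence to obtain eigenvalue trace formulae for integrable potentials under a sufficient condition at the endpoints. For non-decaying potentials on the line, Galkowski, Parnovski and Shterenberg \cite{GPS} obtained a complete expansion of the spectral function when the potential and all its derivatives are bounded. We know of no earlier necessary and sufficient condition for the formulae of \cite{RD}.

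Several of our tools are borrowed. They are Pleijel's inequality \cite{Pl}, the use of Weyl discs and the Riccati equation as in Atkinson \cite{At}, and test functions of exponential type as in \cite{Le,Ma}. The passage to a rescaled limiting system is in the spirit of \cite{EKT,ELS}.

The paper is arranged as follows. Section~\ref{sec:weyl} defines the problems and separates the contribution of the boundary from that of the distant potential. Section~\ref{sec:trace} states and proves the trace formulae, first on a finite interval and then on the half-line. Section~\ref{sec:app} treats examples, and Section~\ref{sec:end} says what remains open.

\section{Weyl functions for potentials with a critical boundary singularity}\label{sec:weyl}

We consider $-y''+vy=\lambda y$ on $(0,N)$, $N\le\infty$. The potential is \eqref{eq:v}, with $v_{-1}$ real and $u$ real and integrable on $(0,b)$ for every $b<N$. At $N$ any self-adjoint boundary condition is imposed if one is needed. We write
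\[
q=v_{-1}/x+u,\quad \lambda=k^2,\quad 0\le\arg k\le\pi/2,\quad s=\Im k,\quad \epsilon=|k|^{-1}\ln^2|k|,
\]
and $W(f,g)=fg'-f'g$. All estimates are for large $|k|$, and constants $C$ may depend on the potential. The upper semicircle in the $\lambda$-plane running from $-K^2$ to $K^2$ is denoted by $\Gamma_K$.

Since $x(1+\ln^2x)q$ is integrable near $0$, variation of constants shows that each solution has the form $y=\sqrt x\,[c_1-c_2\ln x+o(1)]$. It also shows that $W(\tilde y,y)\to\tilde c_2c_1-\tilde c_1c_2$ as $x\to0$ for solutions belonging to two such potentials. The regular solution $\varphi$ has $(c_1,c_2)=(1,0)$. For $\Im\lambda>0$ the Weyl solution $\psi$, which is square integrable and obeys the condition at $N$, has $(c_1,c_2)=(m(\lambda),1)$. Thus $W(\psi,\varphi)=1$. By Weyl--Titchmarsh theory \cite{KT,Te}, $\Im(\psi'/\psi)>0$ on $(0,N)$, and
\begin{equation}\label{eq:herg}
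m(\lambda)=\Re m(i)+\int_{\mathbb R}\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)d\rho(t).
\end{equation}
An eigenvalue $\lambda_j$ carries the mass $1/\varkappa_j$, where $\varkappa_j=\int_0^N\varphi(\lambda_j,x)^2dx$. We put $\rho(\lambda)=\rho((-\infty,\lambda])$; on the half-line this is finite by Lemma~\ref{le:disc}. Differentiating $W(\tilde\psi,\psi)$ gives
\begin{equation}\label{eq:diff}
\tilde m-m=\int_0^N(v-\tilde v)\,\psi\tilde\psi\,dx
\end{equation}
whenever that Wronskian vanishes at $N$.

We use the following result \cite[Lemma~2.2]{KST}. Let the potential be $l(l+1)x^{-2}+q$ on $(0,b)$, with $l\ge-1/2$ and $x(1+|\ln x|)q$ integrable. Then the solution that behaves like $x^{l+1}$ differs from the one for $q=0$ by at most
\[
C\Big(\frac{x}{1+|k|x}\Big)^{l+1}e^{sx}\int_0^x\frac{y(1+|\ln y|)|q(y)|}{1+|k|y}\,dy .
\]
The derivatives obey the same bound with the exponent $l$ in place of $l+1$. For our $q$ the integral is $O(\epsilon)$. Hence, locally uniformly in $0<x<N$,
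\begin{equation}\label{eq:phi}
\varphi=\sqrt{\frac2{\pi k}}\Big[\cos\Big(kx-\frac\pi4\Big)+O(\epsilon e^{sx})\Big],\qquad
\varphi'=-\sqrt{\frac{2k}\pi}\Big[\sin\Big(kx-\frac\pi4\Big)+O(\epsilon e^{sx})\Big].
\end{equation}

\subsection{The contribution of the boundary}

Let $\psi_b,m_b,\rho_b$ belong to the half-line problem in which $q$ is replaced by zero for $x>b$. For $q=0$ we have
\[
\varphi_0=\sqrt xJ_0(kx),\qquad \psi_0=\sqrt xK_0(-ikx),\qquad m_0=-\ln(-ik/2)-\gamma_{\rm E}.
\]
At fixed $x>0$, $\psi_0=\sqrt{\pi/2k}\,e^{ikx+i\pi/4}[1+O(1/k)]$ and $\psi_0'/\psi_0=ik+O(1/k)$. Put
\[
d(x)=\Big(\frac x{1+|k|x}\Big)^{1/2},\qquad \ell(x)=1+\ln_+\frac1{|k|x},\qquad h(x)=d(x)\ell(x)e^{-sx}.
\]
On $(0,b]$ we have $|\varphi_0|,|\varphi|\le Cd\,e^{sx}$, $|\psi_0|\le Ch$ and $d^2\ell^2\le C/|k|$.

\begin{lemma}\label{le:born}
For large $|k|$, $\psi_b$ and $m_b$ are continuous in the closed quadrant and real for imaginary $k$. Moreover $m_b=m_0+O(\epsilon)$, and
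\begin{equation}\label{eq:born}
|\psi_b-\psi_0|\le C\,h(x)\,|k|^{-1}\ln\big(2+|k|\min\{b,x+1/s\}\big),\qquad 0<x\le b .
\end{equation}
For $x\ge b$, $\psi_b$ equals $\psi_0$ times a constant $1+O(\epsilon)$.
\end{lemma}

\begin{proof}
Consider the equation $y(x)=\psi_0(x)-\int_0^b\varphi_0(\min\{x,t\})\psi_0(\max\{x,t\})q(t)y(t)\,dt$. Suppose $|y|\le h$. Since $\ell$ is non-increasing, the integral is at most
\[
Ch(x)\int_0^bd(t)^2\ell(t)|q(t)|e^{-2s(t-x)_+}dt .
\]
In the last integral $u$ contributes $O(1/|k|)$, and the Coulomb term contributes at most $C|k|^{-1}\ln(2+|k|\min\{b,x+1/s\})$. So the Neumann series converges in the norm $\sup|y|/h$, uniformly in $k$, and its sum obeys \eqref{eq:born}. The sum has $c_2=1$ and is a multiple of $\psi_0$ beyond $b$. It is therefore $\psi_b$. The remaining estimates follow from \eqref{eq:born} at $x=b$ and from $m_0-m_b=\int_0^bq\psi_b\psi_0\,dx$.
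\end{proof}

By Stieltjes inversion and Cauchy's theorem, it follows that for large $K$
\begin{equation}\label{eq:arc}
\rho_b(K^2)=\frac1\pi\Im\int_{\Gamma_K}m_b\,d\lambda .
\end{equation}
The link with Fourier series is the operator
\begin{equation}\label{eq:M}
\cM f(K)=\frac\pi2f(K)-\int_1^\infty\beta(t)f(Kt)\,dt,\qquad
\beta(t)=\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{(t^2\cos^2\theta+\sin^2\theta)^{3/2}} .
\end{equation}
Integrating first over $t$, we find
\begin{equation}\label{eq:beta}
\int_1^\infty\beta\,dt=\int_0^{\pi/2}\frac{\cos\theta\,d\theta}{1+\cos\theta}=\frac\pi2-1,\qquad \int_1^\infty t\beta\,dt=\frac\pi2 .
\end{equation}
Thus $\cM$ preserves constants and limits at infinity, and it annihilates the function $K$.

\begin{lemma}\label{le:local}
Let $q$ and $\tilde q$ vanish for $x>b$ and have the same $v_{-1}$, and put $w=q-\tilde q$. Then
\[
2\big[\tilde\rho(K^2)-\rho(K^2)\big]=\frac2\pi\Im\int_{\Gamma_K}\int_0^bw\,\psi\tilde\psi\,dx\,d\lambda=\cM D_w(K)+o(1).
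\]
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:diff} and \eqref{eq:arc}. By \eqref{eq:born}, with $k=Ke^{i\alpha}$,
\[
\int_{\Gamma_K}|\psi\tilde\psi-\psi_0^2|\,|d\lambda|\le C\int_0^{\pi/2}e^{-2Kx\sin\alpha}\,\ln\frac{3+Kx\sin\alpha}{\sin\alpha}\,d\alpha .
\]
The right-hand side is bounded, and it tends to zero for each $x>0$. Since $w$ is integrable, we may replace $\psi\tilde\psi$ by $\psi_0^2$.

Combine $K_0(z)^2=2\int_0^\infty K_0(2z\cosh\tau)\,d\tau$ with $K_0(z)=\int_0^\infty e^{-z\cosh\tau}d\tau$ \cite[\S10.32]{DLMF}. This gives $K_0(z)^2=\int_1^\infty e^{-2zt}I(t)\,dt$, where
\[
I(t)=\int_1^t\frac{2\,d\sigma}{\sqrt{(t^2-\sigma^2)(\sigma^2-1)}}=\int_0^{\pi/2}\frac{2\,d\theta}{\sqrt{t^2\cos^2\theta+\sin^2\theta}} .
\]
Here $I(1)=\pi$ and $I'=-2t\beta$. Integration by parts yields
\[
\psi_0^2=\frac ik\Big[\frac\pi2e^{2ikx}-\int_1^\infty t\beta(t)e^{2ikxt}dt\Big].
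\]
It remains to note that $\Im\int_{\Gamma_K}(i/k)e^{2ikxt}d\lambda=\sin(2Kxt)/(xt)$.
\end{proof}

\begin{lemma}\label{le:mercer}
Let $w\in L^1(0,b)$. Then $(\cM D_w)'$ is bounded and tends to zero at infinity. For real $a$, $\cM D_w(K)\to a$ if and only if $D_w(K)\to a$.
\end{lemma}

\begin{proof}
The derivative $D_w'$ is bounded and tends to zero by the Riemann--Lebesgue lemma. With \eqref{eq:beta} this gives the first assertion. The `if' part has already been noted.

For the converse let $c>0$ and $K_1>0$. Since $D_w=o(K)$, the function $f=D_w-cK$ attains its maximum over $[K_1,\infty)$ at some point $K_*$. As $\beta\ge0$,
\[
\cM D_w(K_*)=\cM f(K_*)\ge\frac\pi2f(K_*)-\Big(\frac\pi2-1\Big)f(K_*)=f(K_*).
\]
Letting $c\to0$, we get $\sup_{K\ge K_1}D_w\le\sup_{K\ge K_1}\cM D_w$. The same holds for $-w$, and the claim follows.
\end{proof}

\subsection{The contribution of the distant potential: general estimates}

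In the rest of this section $N=\infty$.

\begin{lemma}\label{le:disc}
For each $b>0$,
\begin{equation}\label{eq:disc}
|m-m_b|\le\frac{C|k|}{\Re k\,\sinh2bs}.
\end{equation}
Furthermore $\int_{-\infty}^0e^{3\sqrt{|t|}}d\rho(t)<\infty$. If $F$ is real entire and $|F(k^2)|\le C(1+|k|)^{-4}e^{s}$, then $\int F\,d\rho=\int F\,d\rho_4$.
\end{lemma}

\begin{proof}
Both $m$ and $m_b$ lie in the Weyl disc of $(0,b)$, whose diameter is $(\Im\lambda\int_0^b|\varphi|^2dx)^{-1}$. We have $2|\cos(kx-\pi/4)|^2=\cosh2sx+\sin(2x\Re k)$. Since $s$ or $\Re k$ is large, the integral of the second term over $(b/2,b)$ is negligible against that of the first. So \eqref{eq:phi} gives $\int_0^b|\varphi|^2dx\ge\sinh(2bs)/(C|k|s)$, and \eqref{eq:disc} follows.

For real entire $F$ put $G=(1-\lambda^2/K^4)F$. By \eqref{eq:herg} and the residue theorem,
\[
\int_{-K^2}^{K^2}G\,d(\rho-\rho_4)=\frac1\pi\Im\int_{\Gamma_K}G\,(m-m_4)\,d\lambda .
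\]
The zeros of $G$ at $\pm K^2$ justify the interchange of integrations. On $\Gamma_K$ we have $|1-\lambda^2/K^4|=4s\Re k/K^2$. By \eqref{eq:disc}, the right-hand side is therefore $O(K^{-3})$ if $|F(k^2)|\le C|k|^{-4}e^{4s}$.

Take first $F(k^2)=(\sin k/k)^4$, which is non-negative for real $\lambda$. Monotone convergence gives $\int Fd\rho=\int Fd\rho_4<\infty$, and hence the second assertion. The third now follows by dominated convergence.
\end{proof}

Put $\mu(k)=m(k^2)-m_1(k^2)$ and $M=\psi'/\psi$. We define the reflection coefficient of the potential beyond $x=1$ by
\[
R(k)=e^{2ik}\,\frac{M(1)-ik}{M(1)+ik}.
\]
Since $\Im M>0$, we have $|M+ip|\ge\Re p$ whenever $\Re p>0$. Consequently
\begin{equation}\label{eq:four}
\Big|\frac{M-ip}{M+ip}\Big|\le1+\frac{2|p|}{\Re p}\le4\qquad\text{if }|\arg p|\le\pi/4 .
\end{equation}

\begin{lemma}\label{le:pl}
For $0<\arg k\le\pi/4$,
\begin{equation}\label{eq:muR}
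[1-iR+O(\epsilon)]\,\mu=-\pi R\,[1+O(\epsilon)]+O(|k|^{-2}e^{-2s}).
\end{equation}
For fixed $\eta\in(0,1)$, with $k=K+is$ and $K\to\infty$,
\begin{equation}\label{eq:pl}
\Big|\rho(K^2)-\rho_1(K^2)+\frac2\pi\Re\int_{\eta/K}^{\sqrt K}\mu(k)\,k\,ds\Big|\le C\eta\,\big[1+|\mu(K+i\eta/K)|\big]+o(1),
\end{equation}
where $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
On $(0,1]$ we have $\psi=\psi_1+\mu\varphi$. Hence $\mu(M\varphi-\varphi')=-(M\psi_1-\psi_1')$ at $x=1$. By \eqref{eq:four}, $|M|+|k|\le C|M+ik|$. So \eqref{eq:phi} and Lemma~\ref{le:born} give
\begin{align*}
M\varphi-\varphi'&=(2\pi k)^{-1/2}e^{i\pi/4-ik}(M+ik)\,[1-iR+O(\epsilon)],\\
M\psi_1-\psi_1'&=(\pi/2k)^{1/2}e^{i\pi/4+ik}(M+ik)\,[1+O(\epsilon)]\,[e^{-2ik}R+O(|k|^{-2})].
\end{align*}
This proves \eqref{eq:muR}.

For points $z_j=t_j+i\eta_j$ of the upper half-plane, Pleijel's inequality reads
\[
\Big|\rho(t_2)-\rho(t_1)-\frac1\pi\Im\int_{z_1}^{z_2}m\,d\lambda+\frac{\eta_2}\pi\Re m(z_2)-\frac{\eta_1}\pi\Re m(z_1)\Big|\le C\sum_{j=1}^2\eta_j\Im m(z_j).
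\]
It follows from \eqref{eq:herg} and $|\pi1_{y\le0}-\operatorname{arccot}y+y/(1+y^2)|\le C/(1+y^2)$. Apply it to $m$ and $m_1$ with $z_1=-\Lambda+i$ and $z_2=(K+i\eta/K)^2$, and subtract. Integrate from $z_1$ along the circle $|\lambda|=|z_1|$ to the parabola $\lambda=(K+is)^2$, and then along the parabola.

Let $\Lambda\to\infty$. The circular part and the terms at $z_1$ disappear, by \eqref{eq:disc} and $\Im m_1=\pi/2-\arg k+O(\epsilon)$. By \eqref{eq:disc}, the part $s>\sqrt K$ is $o(1)$. Finally, $\eta_2=2\eta$ and $0<K^2-t_2<\eta$. By \eqref{eq:herg}, replacing $t_2$ by $K^2$ therefore changes $\rho$ by at most $C\eta\Im m(z_2)$, and likewise for $\rho_1$.
\end{proof}

\subsection{The contribution of the distant potential: evaluation}

Suppose now that $u=u_1+u_2$, with real locally integrable parts and $u_1=0$ on $(0,1)$. We assume that
\begin{gather}
\lim_{h\to0+}\int_1^{1/h}\frac{|u_1(x+h)-u_1(x)|}{x}\,dx=0,\tag{S}\label{eq:S}\\
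\lim_{\theta\to0+}\ \limsup_{X\to\infty}\ \frac1X\int_X^{(1+\theta)X}|u_2(x)|\,dx=0 .\tag{B}\label{eq:B}
\end{gather}
Condition \eqref{eq:S} says that $u_1$ varies slowly. It is the counterpart at infinity of Lebesgue's test for Fourier series. It holds in each of the following cases:
\begin{itemize}
\item $u_1/x$ is integrable, by continuity of translations in $L^1$;
\item the variation of $u_1$ on $[1,X]$ is $o(X^2)$, since the integral is at most $2h\int_1^{1+1/h}|du_1|/x$;
\item $\sup_{x\ge1}|u_1(x+h)-u_1(x)|=o(1/|\ln h|)$.
\end{itemize}
Condition \eqref{eq:B} is our form of boundedness in the mean. It holds if $\int_x^{x+1}|u_2|$ is bounded, if $\int_0^X|u_2|^p=O(X)$ for some $p>1$, or if $X^{-1}\int_0^X|u_2|$ has a finite limit.

With the semiclassical phase of $u_1$ we define
\begin{equation}\label{eq:E}
E(K)=\int_1^\infty u_2(x)\,e^{-x/K}\,\frac{\sin2\Theta(K,x)}{x}\,dx,\qquad
\Theta(K,x)=\int_0^x\sqrt{(K^2-u_1(y))_+}\,dy .
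\end{equation}
If $u_1=0$, then $\Theta=Kx$, and $E$ is a damped tail of Dirichlet's integral.

\begin{proposition}\label{pr:far}
Assume \eqref{eq:S} and \eqref{eq:B}. Suppose that, as $K\to\infty$, either $E(K)\to0$, or $\mu(K+z/K)\to0$ for every $z$ with $\Im z>0$. Then
\[
2\big[\rho_1(K^2)-\rho(K^2)\big]=E(K)+o(1).
\]
\end{proposition}

\begin{proof}
Put $V=v-u_1=\vsg+u_2$ on $[1,\infty)$. This function also obeys \eqref{eq:B}, and summing a geometric series gives $\int_1^X|V|\le CX$. We may replace $u_2$ by $V$ in $E$ with an error $o(1)$. Indeed, $\vsg/x$ is integrable on $(1,\infty)$, and $\Theta(K,x)-Kx\to0$ for fixed $x$.

\medskip\noindent\emph{Step 1: the Riccati equation.}
Let
\[
U(x)=K\int_0^{1/K}u_1(x+h)\,dh,\qquad \omega=|u_1-U|+|U'|/K .
\]
Splitting the increment $h$ into $2n$ equal parts shows that \eqref{eq:S} remains true with the upper limit $n/h$, for every integer $n$. Hence $\int_1^{nK}\omega\,dx/x\to0$. Also $U(1)/K\to0$. We can therefore choose $n=n(K)\to\infty$ so slowly that $n\delta\to0$, where
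\[
L=nK,\qquad \delta=\frac{|U(1)|}K+\int_1^L\frac{\omega(x)}x\,dx .
\]
On $[1,L]$ we then have $\int_1^x\omega\le\delta x$ and $|U(x)|\le\delta Kx=o(K^2)$.

Let $|k-K|\le\sqrt K$, and put $p=\sqrt{k^2-U}=k[1+O(\delta x/K)]$. Then $\Im p=s\Re k/\Re p\ge s/2$. We compare $p$ with $p_0=\sqrt{K^2-U}$. We have $p-p_0=(k^2-K^2)/(p+p_0)$ and $|\partial_x\Theta(K,x)-p_0|\le|u_1-U|/p_0$. Thus
\begin{equation}\label{eq:p}
p=\partial_x\Theta(K,x)+(k-K)[1+O(\delta x/K)]+O(\omega/K).
\end{equation}
For real $k$ we have in the same way $p=\partial_x\Theta(k,x)+O(\omega/K)$.

For $s>0$ let $r=(M-ip)/(M+ip)$, so that $|r|\le4$. The equation $M'=v-\lambda-M^2$ becomes
\begin{equation}\label{eq:ric}
r'=-2ipr-\frac{i(v-U)}{2p}(1-r)^2-\frac{p'}{2p}(1-r^2)=-2ipr-\frac{iV}{2p}(1-r)^2+O\Big(\frac\omega K\Big).
\end{equation}
Since $p(1)-k=O(\delta)$, we also have $R=e^{2ik}[r(1)+O(\delta/K)]$.

\medskip\noindent\emph{Step 2: energies far from the real axis.}
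Let $k=K+is$ with $1/K\le s\le\sqrt K$. Integrating \eqref{eq:ric} backwards from $L$ gives
\[
|r(x)|\le4e^{-s(L-x)}+\frac CK\int_x^Le^{-s(y-x)}(|V|+\omega)\,dy\le\frac CK\Big(x+\frac1s\Big).
\]
For the first term we used $x/K\ge1/2$ if $x\ge L/2$, and $e^{-sL/2}\le2/(sK)$ otherwise. In particular $|R|\le Ce^{-s}/(Ks)$.

With $P(x)=k+\int_1^xp$, the same integration gives
\[
e^{2ik}r(1)=e^{2iP(L)}r(L)+\int_1^Le^{2iP}\Big[\frac{iV}{2p}(1-r)^2+O\Big(\frac\omega K\Big)\Big]dx .
\]
We compare this with the Born term
\[
B(k)=\frac i{2k}\int_1^\infty V(x)\,e^{2i\Theta(K,x)-2sx}dx .
\]
By \eqref{eq:p} and $2\Im P\ge sx$, we have $|e^{2iP}-e^{2i\Theta-2sx}|\le Ce^{-sx}(1+sx)x/K$. Replace $e^{2iP}$ accordingly, $p$ by $k$, $(1-r)^2$ by $1$, and the upper limit $L$ by $\infty$. The total cost is at most
\[
\frac C{K^2}\int_1^\infty e^{-sx}\Big(x+\frac1s\Big)(1+sx)|V|\,dx\le\frac C{K^2s^2}.
\]
The boundary term at $L$ obeys the same bound. Hence
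\[
|R-B|\le\frac C{K^2s^2}+\frac CK\int_1^Le^{-sx}\omega\,dx+\frac{C\delta}Ke^{-2s}.
\]
If $\tau$ is large and $s\ge\tau/K$, then $|R|\le1/2$. Equation \eqref{eq:muR} then gives $|\mu+\pi R|\le C(|R|^2+\epsilon|R|+K^{-2}e^{-2s})$. Since $\epsilon\ln K\to0$, we conclude that
\begin{equation}\label{eq:far}
\int_{\tau/K}^{\sqrt K}|\mu+\pi B|\,|k|\,ds\le\frac C\tau+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: energies at a fixed distance from the real axis.}
On $t\ge1/K$ consider the measures
\[
dg_K=V(Kt)\,e^{2i\Theta(K,Kt)}dt,\qquad d\gamma_K=V(Kt)\,dt,\qquad d\nu_K=|V(Kt)|\,dt .
\]
We have $\nu_K[0,t]\le Ct$. So every sequence $K\to\infty$ has a subsequence along which these measures converge vaguely on $[0,\infty)$ to limits $g,\gamma,\nu$. Here $|g|,|\gamma|\le\nu$, and $\nu$ has no atoms by \eqref{eq:B}. We claim that along such a subsequence
\begin{equation}\label{eq:claim}
g=0\quad\Longleftrightarrow\quad R(K+z/K)\to0\ \text{ for all $z$ with }\Im z>0 .
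\end{equation}

Fix $z$ and let $k=K+z/K$. Put $y_K(t)=e^{2i\Theta(K,Kt)}r(Kt)$ on $[1/K,n]$, continued as a constant to $t=0$. Then $R=y_K(0)+o(1)$. By \eqref{eq:p} and \eqref{eq:ric}, $y_K$ satisfies
\begin{equation}\label{eq:lim}
dy=-2izy\,dt-\tfrac i2\big(dg-2y\,d\gamma+y^2d\bar g\big)
\end{equation}
with $g_K,\gamma_K$ in place of $g,\gamma$, up to an error whose total variation on bounded intervals tends to zero. For this we used $\int_{1/K}^t\omega(Kt')\,dt'\le\delta t$. Since $\nu$ has no atoms, $\nu_K[0,t]\to\nu[0,t]$ locally uniformly. By the Arzel\`a--Ascoli theorem, every subsequence of $y_K$ has a further subsequence that converges locally uniformly. Its limit solves \eqref{eq:lim} on $[0,\infty)$ and obeys $|y|\le4$.

If $g=0$, then $|y(t)|=|y(0)|e^{2t\Im z}$. So $y(0)=0$, which proves one direction of \eqref{eq:claim}.

Conversely, suppose that $y(0)=0$ for each $z$. Put $y_1=\exp\big(\frac i2\int_0^t(y\,d\bar g-d\gamma)\big)$ and $y_2=yy_1$. These functions solve the linear system
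\[
dy_1=\tfrac i2(y_2\,d\bar g-y_1d\gamma),\qquad dy_2=-2izy_2\,dt-\tfrac i2(y_1dg-y_2\,d\gamma),\qquad (y_1,y_2)(0)=(1,0).
\]
For fixed $t$, the solution of this system is entire in $z$. It is bounded for $\Im z>0$, because $|y|\le4$ and $|y_1|\le e^{2\nu[0,t]}$. It is bounded for $\Im z\le0$ by Gronwall's inequality, because then $|e^{-2iz(t-t')}|\le1$ for $t'\le t$. By Liouville's theorem it does not depend on $z$. The second equation now forces $y_2=0$, and then $y_1dg=0$. Hence $g=0$, and \eqref{eq:claim} is proved.

\medskip\noindent\emph{Step 4: under either hypothesis, every limit $g$ vanishes.}
If $\mu(K+z/K)\to0$ for all $z$, this follows from \eqref{eq:muR} and \eqref{eq:claim}.

Suppose instead that $E\to0$. Let $\xi$ be real and $K'=K+\xi/K$. By \eqref{eq:p} and the remark after it, $\Theta(K',x)-\Theta(K,x)=[\xi+o(1)]\,x/K$ uniformly on $[1,L]$. The range $x>L$ contributes $o(1)$ to $E(K)$ and $E(K')$, and so does the change of the damping factor. Along the subsequence we obtain
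\[
0=\lim\,[E(K')-E(K)]=\Im\int_0^\infty e^{-t}\,\frac{e^{2i\xi t}-1}t\,dg(t).
\]
Differentiation gives $\Re\int e^{2i\xi t}e^{-t}dg=0$ for all real $\xi$. Thus the sum of $e^{-t}g$ and its conjugate mirror image has zero Fourier transform. Since $g$ has no atom at $0$, it follows that $g=0$.

\medskip\noindent\emph{Step 5: conclusion.}
By Step 4 and \eqref{eq:claim}, $R(K+z/K)\to0$ as $K\to\infty$. The convergence is locally uniform in $z$ by Montel's theorem. By \eqref{eq:muR}, the same is true of $\mu$.

Fix $\eta<1/2$ and a large $\tau$. For $\eta\le Ks\le\tau$, the function $B=(iK/2k)\int e^{-2Kst}dg_K(t)$ also tends to zero uniformly. So this range contributes $o(1)$ to the integrals of both $\mu k$ and $Bk$. From \eqref{eq:pl} and \eqref{eq:far} we get
\[
\rho(K^2)-\rho_1(K^2)=2\Re\int_{1/(2K)}^\infty B(k)\,k\,ds+O(\eta+1/\tau)+o(1).
\]
Carrying out the integration over $s$ shows that the first term on the right is $-E(K)/2$. Let $K\to\infty$, and then $\eta\to0$ and $\tau\to\infty$.
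\end{proof}

\section{Trace formulae and their exact range of validity}\label{sec:trace}

The finite-interval formula of \cite{RD} concerns an analytic potential that is symmetric about $N/2$, so that both ends carry the singularity \eqref{eq:v}. We allow either of the following at $x=N$.
\begin{enumerate}
\item[(i)] The potential is integrable near $N$, and $y'(N)+cy(N)=0$ for some real $c$.
\item[(ii)] For some $l\ge-1/2$ and real $c$, the function $v-l(l+1)(N-x)^{-2}-c(N-x)^{-1}$ is integrable near $N$, and $y=O((N-x)^{l+1})$.
\end{enumerate}
The Dirichlet condition is the case $l=c=0$ of (ii).

\begin{theorem}[Finite interval]\label{th:fin}
Let $v$ and $\tilde v$ have the form \eqref{eq:v} on $(0,N)$, $N<\infty$, with $w=v-\tilde v\in L^1(0,N)$. Impose on both the same condition {\rm(i)} or {\rm(ii)}, and number the eigenvalues in increasing order. For real $a$, the formula
\begin{equation}\label{eq:fin}
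a=2\sum_{j=1}^\infty\Big(\frac1{\tilde\varkappa_j}-\frac1{\varkappa_j}\Big)+\frac1N\int_0^Nw\,dx
\end{equation}
holds, with a convergent series, if and only if $D_w(K)\to a$.
\end{theorem}

\begin{proof}
Let $f$ be the solution satisfying the condition at $N$. Normalise it by its leading behaviour there, and multiply it by a suitable constant and power of $k$, the same for both potentials. Then $|f|\le Ce^{s(N-x)}$ on $[N/2,N)$ and, locally uniformly in $(0,N)$,
\[
f=\cos(k(N-x)-\phi)+o(e^{s(N-x)}),\qquad f'/k=\sin(k(N-x)-\phi)+o(e^{s(N-x)}).
\]
In case (i) this is classical, with $\phi=0$. In case (ii) it follows from the result of \cite{KST} quoted above, with $\phi=(l+1)\pi/2$. We have $\psi=f/\Delta$, where by \eqref{eq:phi}
\[
\Delta=W(f,\varphi)=-\sqrt{2k/\pi}\,\big[\sin(kN-\phi-\pi/4)+o(e^{sN})\big].
\]

Let $K$ run through the large zeros of $\cos(KN-\phi-\pi/4)$. On $\Gamma_K$ we have $|\Delta|\ge|k|^{1/2}e^{sN}/C$ and $\tilde\Delta/\Delta\to1$. Both spectra are bounded below. By Rouch\'e's theorem, the two problems have the same number $n$ of eigenvalues below $K^2$, and $n$ increases by one from each $K$ to the next. By \eqref{eq:diff},
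\[
S_n:=2\sum_{j\le n}\Big(\frac1{\tilde\varkappa_j}-\frac1{\varkappa_j}\Big)=\frac2\pi\Im\int_{\Gamma_K}\int_0^Nw\,\psi\tilde\psi\,dx\,d\lambda .
\]

Put $b=N/2$ and $Z=k\,[\psi\tilde\psi-1_{x<b}\,\psi_b\tilde\psi_b]$. We assert that $|Z|\le Ce^{-sN}$ on $\Gamma_K$. For $x\ge b$ this follows from the bounds on $f$ and $\Delta$. For $x<b$ write $\psi=\psi_b+(m-m_b)\varphi$, and similarly for $\tilde\psi$. Evaluating $m-m_b=W(\psi_b,\psi)$ at $b$ shows that it is $O(e^{-sN})$. The assertion then follows from $|\varphi\tilde\psi_b|,|\tilde\varphi\psi_b|\le C/|k|$ and $|\varphi\tilde\varphi|\le Ce^{sN}/|k|$.

With $k=Ke^{i\sigma/K}$, Lemma~\ref{le:local} gives
\[
S_n=\cM D_w(K)-\frac4\pi\Re\int_0^{\pi K/2}e^{i\sigma/K}\int_0^NwZ\,dx\,d\sigma+o(1).
\]
For fixed $\sigma$ we have $k=K+i\sigma+o(1)$. So for fixed $\sigma$ and $x$,
\[
Z=\frac\pi4\,\frac{1+\cos(2k(N-x)-2\phi)}{\cosh^2N\sigma}-\frac{i\pi}2\,1_{x<b}\,e^{2ikx}+o(1).
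\]
The oscillating terms drop out of the integral over $x$ by the Riemann--Lebesgue lemma. Since $s\ge2\sigma/\pi$, dominated convergence applies, and
\[
S_n=\cM D_w(K)-\int_0^\infty\frac{d\sigma}{\cosh^2N\sigma}\int_0^Nw\,dx+o(1)=\cM D_w(K)-\frac1N\int_0^Nw\,dx+o(1).
\]
The values of $K$ are equally spaced, and $(\cM D_w)'\to0$. Hence \eqref{eq:fin} is equivalent to $\cM D_w\to a$. Lemma~\ref{le:mercer} completes the proof.
\end{proof}

We pass to the half-line and begin with the potential $\vsg$, whose data we mark by a circle. With $\kappa=-ik$, its Weyl solution is a multiple of $\sqrt x\,e^{-\kappa x}U(\frac12+\frac{v_{-1}}{2\kappa},1,2\kappa x)$, where $U$ is Kummer's function. By \cite[Eq.~13.2.19]{DLMF},
\[
\mathring m=-\ln2\kappa-\frac{\Gamma'}{\Gamma}\Big(\frac12+\frac{v_{-1}}{2\kappa}\Big)-2\gamma_{\rm E}
=m_0-\frac{\pi^2v_{-1}}{4\kappa}+\frac{7\zeta(3)v_{-1}^2}{4\kappa^2}+O(|k|^{-3}).
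\]
The integration in \eqref{eq:arc} sends $m_0$, $\kappa^{-1}$ and $\kappa^{-2}$ to $K^2/2$, $2K/\pi$ and $1$. Therefore
\[
2\mathring\rho(K^2)=K^2-\pi v_{-1}K+\tfrac72\zeta(3)v_{-1}^2+o(1).
\]
Proposition~\ref{pr:far} with $u=0$ shows that $\mathring\rho_1$ has the same expansion. Now apply Lemma~\ref{le:local} to $\rho_b$ and $\mathring\rho_1$. For every $u$ and every $b\ge1$ we obtain
\begin{equation}\label{eq:split}
T(K)=\cM D_u(K)+2\big[\rho_b(K^2)-\rho(K^2)\big]+o(1).
\end{equation}

\begin{theorem}[Half-line, arbitrary potential]\label{th:any}
Let $u\in L^1_{\rm loc}[0,\infty)$. Let $\chi$ be real and even, with $\int\chi=1$ and with Fourier transform in $C_c^\infty(-1,1)$. For real $a$,
\[
\lim_{K\to\infty}\int_0^\infty\chi(k-K)\,T(k)\,dk=a\quad\Longleftrightarrow\quad\lim_{K\to\infty}D_u(K)=a .
\]
In particular, $T(K)\to a$ always implies $D_u(K)\to a$.
\end{theorem}

\begin{proof}
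Put $\sigma=\rho-\rho_4$ and $F(k^2)=\int_{-K}^K\chi(k-y)\,dy$. By Lemma~\ref{le:disc}, $\int F\,d\sigma=0$. For $t\le0$ we have $|F(t)|\le Ce^{\sqrt{|t|}}$ uniformly in $K$, and $F(t)\to1$. So the integral over $(-\infty,0]$ tends to $\sigma(0)$. Since $\sigma$ grows at most polynomially, the integral over $(0,\infty)$ equals
\[
-F(0)\sigma(0)+\int_0^\infty[\chi(k-K)-\chi(k+K)]\,\sigma(k^2)\,dk .
\]
It follows that $\int_0^\infty\chi(k-K)\sigma(k^2)\,dk\to0$. Now use \eqref{eq:split} with $b=4$, together with $(\cM D_u)'\to0$. This gives $\int_0^\infty\chi(k-K)T(k)\,dk=\cM D_u(K)+o(1)$, and Lemma~\ref{le:mercer} applies.
\end{proof}

\begin{theorem}[Half-line, exact criterion]\label{th:half}
Let $u=u_1+u_2$ satisfy \eqref{eq:S} and \eqref{eq:B}. For real $a$, the trace formula
\begin{equation}\label{eq:half}
a=\tfrac72\zeta(3)\,v_{-1}^2+\lim_{K\to\infty}\big[K^2-\pi v_{-1}K-2\rho(K^2)\big]
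\end{equation}
holds if and only if $D_u(K)\to a$ and $E(K)\to0$.
\end{theorem}

\begin{proof}
If $D_u\to a$ and $E\to0$, then $T\to a$ by Proposition~\ref{pr:far} and \eqref{eq:split} with $b=1$.

Conversely, let $T\to a$. Then $D_u\to a$ by Theorem~\ref{th:any}. By \eqref{eq:split}, the function $\sigma=\rho-\rho_1$ tends to zero at $+\infty$, as it does at $-\infty$. Integration by parts in \eqref{eq:herg} gives
\[
\mu(k)=\mathrm{const}+\int_{\mathbb R}\frac{\sigma(t)\,dt}{(t-k^2)^2}.
\]
The constant is zero, as we see from \eqref{eq:disc} by letting $k^2\to i\infty$. For $k=K+z/K$ we have $\Re k^2\to\infty$ and $\Im k^2\to2\Im z>0$. Hence $\mu(K+z/K)\to0$. Proposition~\ref{pr:far} now gives $E(K)=-2\sigma(K^2)+o(1)\to0$.
\end{proof}

If $u$ itself satisfies \eqref{eq:S}, we may take $u_2=0$ on $[1,\infty)$. Then $E=0$ and $T=\cM D_u+o(1)$. Subtracting two such relations and using Lemma~\ref{le:mercer}, we recover the formula for a pair of potentials.

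\begin{corollary}\label{co:pair}
Let $v$ and $\tilde v$ have the same singular part, and let $u$ and $\tilde u$ satisfy \eqref{eq:S}. Then $2[\tilde\rho(K^2)-\rho(K^2)]\to a$ if and only if $D_{u-\tilde u}(K)\to a$.
\end{corollary}

Suppose in particular that each potential is, near infinity, a multiple of $1/x$ plus an integrable function. Then $\varphi$ oscillates at infinity with an amplitude $A(k)/k$, and $d\rho=(2/\pi)k^2A^{-2}dk$ for $\lambda>0$ \cite[Sec.~5]{KT}. The scattering formula of \cite{RD},
\begin{equation}\label{eq:scat}
a=\lim_{K\to\infty}\frac4\pi\int_0^Kk^2\big[\tilde A^{-2}-A^{-2}\big]dk+\sum_j\frac2{\tilde\varkappa_j}-\sum_j\frac2{\varkappa_j},
\end{equation}
therefore holds precisely when $D_{u-\tilde u}\to a$.

Every convergence test for Fourier series now yields a trace formula. For instance, Lebesgue's test \cite[Ch.~II, \S11]{Zy} merges with \eqref{eq:S} into one statement: \eqref{eq:half} holds with $a=v_0$ whenever
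\[
\frac1h\int_0^h|u-v_0|\,dx+\int_h^{1/h}\frac{|u(x+h)-u(x)|}x\,dx\longrightarrow0\qquad(h\to0+).
\]

\section{Applications and limits of the formulae}\label{sec:app}

\subsection{The potentials of the $O(n)$ model}

The two self-consistent potentials of \cite{RD1,RD} have no bound states, and their amplitudes are known. The first has $v_{-1}=4/\pi^2$ and $A^2=k/\arctan k$. Hence
\[
2\rho(K^2)=\frac2\pi\big[(K^2+1)\arctan K-K\big]=K^2-\frac{4K}\pi+1+o(1),
\]
and \eqref{eq:half} gives $56\zeta(3)/\pi^4-1$. The second has $v_{-1}=-4/\pi^2$ and $A^2=k^2/(1+\pi k/2)$. Here $2\rho(K^2)=K^2+4K/\pi$, and we get $56\zeta(3)/\pi^4$. Both values agree with \cite{RD}.

\subsection{A continuous potential of compact support}

Take a continuous function whose cosine series diverges at $0$ \cite[Ch.~VIII]{Zy}. Adding a constant and cutting off, we obtain a continuous $u\ge0$ of compact support for which $D_u$ diverges. Let $v_{-1}=0$ and $\tilde u=0$. Neither potential has bound states, yet the integral in \eqref{eq:scat} diverges.

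The half-line theorem of \cite{RD} is worded with the boundary hypothesis $u=v_0+o(1)$. This hypothesis alone is thus insufficient, and some of the smoothness assumed elsewhere in that paper is needed.

\subsection{Periodic potentials}

Let $u$ be $\pi$-periodic and locally integrable, and let $b_n=\int_0^\pi u\sin2nx\,dx$. We show that \emph{\eqref{eq:half} holds if and only if $D_u\to a$ and $b_n\ln n\to0$.}

Take $u_1=0$. On each interval $(j\pi,(j+1)\pi)$, $j\ge1$, replace $e^{-x/K}/x$ in \eqref{eq:E} by its value at $j\pi$. The error from the $j$th interval is $O(j^{-2})$ uniformly in $K$, and it tends to zero for fixed $j$. With $\hat u(K)=\int_0^\pi ue^{2iKx}dx$ we get
\[
E(K)=-\frac1\pi\Im\big[\hat u(K)\ln(1-e^{2\pi iK-\pi/K})\big]+o(1).
\]
Write $K=n+\xi$ with $|\xi|\le1/2$. The logarithm equals $\ln(|\xi|+1/n)+O(1)$. Moreover $\hat u(n)\to0$ and $\hat u(K)=\hat u(n)+o(|\xi|)$. Hence
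\[
E(K)=-\frac{b_n}\pi\ln\Big(|\xi|+\frac1n\Big)+o(1),
\]
and the claim follows from Theorem~\ref{th:half}.

For example, let $\phi\ge0$ be smooth, $\pi$-periodic, zero near $0$ and not identically zero. Put $u=\phi\sum_jj^{-2}\sin2n_jx$ with $n_j=2^{j^3}$. This potential is bounded, continuous and zero near the boundary. Since $b_{n_j}\ln n_j\to\infty$, the trace formula diverges.

\subsection{Growing potentials}

Corollary~\ref{co:pair} covers every monotone $u$ of size $o(x^2)$, including confining potentials with discrete spectrum. This rate cannot be improved. For $v_{-1}=0$ and $u=c^2x^2$ with $c>0$, the eigenfunctions are $\sqrt x\,e^{-cx^2/2}L_j(cx^2)$, $j\ge0$, where $L_j$ are the Laguerre polynomials. They have $\lambda_j=c(4j+2)$ and $1/\varkappa_j=2c$. So $T$ oscillates for ever between $-2c$ and $2c$, although $D_u\to0$. The integral in \eqref{eq:S} tends to $2c^2$. Hence the limit zero in \eqref{eq:S} cannot be relaxed to any positive bound.

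Nor can the phase $\Theta$ be dispensed with, however slow the growth. Let $G\ge1$ increase to infinity. We construct potentials $u_1,u_2$ with $|u_1|+|u_2|\le G$ such that \emph{the trace formula holds for $u_1$ and for $u_2$, but fails for $u_1+u_2$.}

Choose $K_j$ with $K_{j+1}\ge(j+2)K_j$ and $\min\{K_j,G(K_j)\}\ge4^{j+2}$. Let $u_1$ be continuous and zero up to $K_1$. Let it rise linearly by $4^j$ on each interval $I_j=[K_j,2K_j]$ and be constant in between. Put $u_2=\sin2\Theta(K_j,x)$ on $I_j$ and $u_2=0$ elsewhere, where $\Theta$ is the phase of $u_1$.

The potential $u_1$ satisfies \eqref{eq:S}, so \eqref{eq:half} holds for it with $a=0$. For $u_2$ alone the phase in \eqref{eq:E} is $Kx$. On $I_j$ we have $|\partial_x^2\Theta(K_j,x)|\ge4^j/(2K_j^2)$. By van der Corput's lemma \cite[Ch.~V, \S4]{Zy}, $I_j$ contributes $O(2^{-j})$ to $E$, uniformly in $K$. Each contribution tends to zero, so $E\to0$, and \eqref{eq:half} holds for $u_2$ as well.

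For the sum, the measures $g_{K_j}$ converge to $\frac i2\,1_{[1,2]}\,dt\ne0$. By Step~4 in the proof of Proposition~\ref{pr:far}, $E$ does not tend to zero. Theorem~\ref{th:half} shows that $T$ has no finite limit.

\section{Concluding remarks}\label{sec:end}

The trace formulae of \cite{RD} turn out to be Fourier inversion at the boundary, passed through the operator $\cM$. On a finite interval this settles their validity for all integrable perturbations. On the half-line it settles the validity of the locally averaged formula for every potential. For the formula with a sharp cut-off, the only further obstruction under \eqref{eq:S} and \eqref{eq:B} is the reflection measured by $E$.

For the sharp cut-off and potentials outside this class, such as those of quadratic or faster growth, we have proved only that $D_u\to a$ is necessary. We have no sufficient condition there. The last example shows that a criterion for all potentials cannot be linear in $u$.

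\end{document}
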